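# Nonlinear consensus on networks: universality of stable equilibria and generic hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which shapes the stable equilibria of nonlinear consensus can take on unweighted networks with the same odd coupling function on every edge. We treat all trigonometric polynomials, including the Kuramoto coupling, and all polynomials whose potential has a well away from the origin. For each such coupling, every compact real algebraic set is homeomorphic, and every closed manifold is diffeomorphic, to an attractor made of stable equilibria. For a general analytic coupling with a well, one curved continuum of stable equilibria on one network already forces all stably parallelisable manifolds to occur. In contrast, a generic coupling has only hyperbolic equilibria, on all networks at once.

## 1. Introduction

In nonlinear consensus, each agent responds to the differences between its state and those of its neighbours. Identical Kuramoto oscillators are of this type, as are polynomial models of opinion polarisation [4, 18]. Much recent work asks when a network has a stable state other than consensus, see for instance [9]. Much less is known about what the set of such states can look like.

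This set need not be discrete. A cubic coupling on a triangle has a circle of stable equilibria [18]. Homs-Dones, Devriendt and Lambiotte [6] described the equilibria through the cut and cycle spaces, gave stability criteria in terms of effective resistance, and produced curves of equilibria on cycles for certain polynomials. Sclosa constructed stable tori of every dimension in the Kuramoto model [15], and bounded the dimension of the set of equilibria using graph homology [16]. To our knowledge, three questions have remained open. Which spaces occur? Do polynomials of higher degree have stable continua? Can a continuum survive perturbation of a coupling shared by all edges?

To state the problem, let $\mathcal G=(\mathcal V,\mathcal E)$ be a finite connected simple graph, let $f$ be odd, and consider

$$\dot x_i=\sum_{j\sim i}f(x_i-x_j),\qquad i\in\mathcal V. \tag{\#}$$

Let $U$ be an antiderivative of $-f$. A *well* is a local minimum $a>0$ of $U$. The Kuramoto coupling $f=-\sin$ has the well $2\pi$, and $f(y)=y-y^3$ has the well $1$.

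We obtain three main results. Firstly, fix any nonzero odd trigonometric polynomial, or any nonzero odd polynomial with a well. Then every compact real algebraic set appears as an attractor of stable equilibria on some unweighted network (Theorem 4.1). This classifies the connected attractors of this kind up to homeomorphism (Corollary 4.2). For example, identical Kuramoto oscillators can settle on a Klein bottle, an exotic sphere or a figure eight. Secondly, for any analytic coupling with a well, a single curved continuum of stable equilibria implies a similar universality (Theorem 3.6). Thirdly, all of this is exceptional, since a generic coupling has only hyperbolic equilibria on every network (Theorem 4.6).

The first result is in the spirit of the universality theorems of Mnëv [13] and of Kapovich and Millson for planar linkages [8]. The new difficulty is that an edge is a spring with a prescribed law, so the exact constraints have to be built out of that law.

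## 2. Mathematical preliminaries

System (#) is the gradient flow of

$$V(\mathbf x)=\sum_{\{i,j\}\in\mathcal E}U(x_i-x_j).$$

It commutes with translations along $\mathbf 1$, so we study it on $\langle\mathbf 1\rangle^\perp$. Fixing the state of one node at $0$ gives equivalent linear coordinates. We write $d$ for the signed incidence matrix. As in [6], the equilibria are the states whose edge coordinates $\mathbf y=d^\top\mathbf x$ satisfy $f(\mathbf y)\in\ker d$, with $f$ applied entrywise. The Jacobian is $J=d\,\mathrm{diag}(f'(\mathbf y))\,d^\top$.

Stable always means Lyapunov stable. For analytic $f$ we use three standard facts [2, 10]:

- bounded orbits converge;
- all equilibria near a given one have the same potential;
- an equilibrium is stable if and only if it is a local minimum of $V$.

A *stationary attractor* is a nonempty compact set of stable equilibria such that every orbit starting close enough to it converges to one of its points. In particular, there are no other equilibria nearby.

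**Lemma 2.1.** *Let $f$ be analytic and $\Omega$ open. If the set $\mathcal M$ of minimisers of $V|_\Omega$ is nonempty and compact, then it is a stationary attractor.*

*Proof.* Its points are stable. By the second fact, it has a compact neighbourhood $K\subset\Omega$ containing no other equilibria. An orbit that starts in $K$ with potential below $\min_{\partial K}V$ stays in $K$, and so converges to a point of $\mathcal M$. ∎

As an intermediate device we use *weighted networks*. These have positive rational weights $w_{ij}$ and potential $\sum w_{ij}U(x_i-x_j)$, and need not be connected.

## 3. Development of the construction

Throughout this section $f$ is odd, analytic and nonzero, and has a well $a$. Thus $U''>0$ on a punctured neighbourhood of $a$.

### 3.1. First results

**Definition 3.1.** A nonempty set $S\subset\mathbb R^N$ is *realisable* if there exist

- a weighted network with a *ground* node $0$ and *terminal* nodes $1,\dots,N$,
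- an open set $\Omega$ in the space of states with $x_0=0$,
- an analytic map $X$ from a neighbourhood of $S$ to that space, with $X_i(s)=s_i$ for $1\le i\le N$,

such that $X(S)$ is the set of minimisers of $V|_\Omega$. An analytic map on an open set is *computable* if its graph is realisable.

**Lemma 3.2.**

1. *If $S$ is realisable, so are $-S$ and the nonempty relatively open subsets of $S$.*
2. *Impose on $x_0=0,x_1,\dots,x_N$ finitely many constraints $(x_{i_1}-x_{i_0},\dots,x_{i_r}-x_{i_0})\in S'$, each with a realisable $S'$. The solution set is realisable if it is nonempty.*
3. *If one coordinate of a realisable set is an analytic function of the others, then the projection that forgets it is realisable.*

*Proof.* For (1), use that $V$ is even, or shrink $\Omega$.

For (2), take a realising network for each constraint and identify its ground and terminals with the nodes $i_0,\dots,i_r$. Add the weights of parallel edges and discard loops. Up to a constant, the new potential is the sum of the old ones. Consider the open set on which each piece, translated so that its ground is at $0$, lies in its own $\Omega$. There every summand is at least its minimum, and all are minimal exactly at the solutions.

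For (3), regard that terminal as an ordinary node. ∎

It follows that computable maps are closed under restriction, pairing, composition and analytic local inversion. We use these rules without further comment.

**Lemma 3.3.** *The set $\Gamma=\{c:\{c\}\text{ is realisable}\}$ is a dense subgroup of $\mathbb R$.*

*Proof.* A single edge gives $a\in\Gamma$, and $\Gamma$ is a group by Lemma 3.2. Join two nodes by two paths, of $k$ and $k+1$ edges. Give the edges of the first path the value $a+\epsilon$, and those of the second the value $a-\epsilon'$. This is an equilibrium if

$$k\epsilon+(k+1)\epsilon'=a,\qquad U'(a+\epsilon)+U'(a-\epsilon')=0.$$

For large $k$, the intermediate value theorem gives a solution with $0<\epsilon<a/k$. It is a strict local minimum, as $U$ is strictly convex near $a$. Hence $a+\epsilon\in\Gamma$, and $\Gamma$ contains arbitrarily small positive numbers. ∎

Next we remove the weights.

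**Proposition 3.4.** *Let $S$ be compact and realisable. Then there are an unweighted connected simple network, and an analytic embedding of a neighbourhood of $S$ in its state space, that map $S$ onto a stationary attractor.*

*Proof.* Scale the weights to integers, let $Q$ be their product, and put $\Sigma=\prod_{e\in\mathcal E}\{1,\dots,Q/w_e\}$. For $\sigma\in\Sigma$ and a node $v$, let $\sigma^v=(\sigma_e)_{e\not\ni v}$.

Define a simple graph whose nodes are the pairs $(v,\sigma^v)$, called the copies of $v$. Join $(u,\sigma^u)$ to $(v,\sigma^v)$ for every $\sigma$ and every $\{u,v\}\in\mathcal E$. The pair $(\sigma^u,\sigma^v)$ determines all entries of $\sigma$ except $\sigma_{\{u,v\}}$. So this edge arises from exactly $Q/w_{uv}$ elements $\sigma$, and the unweighted potential is

$$\frac1Q\sum_{\sigma\in\Sigma}V(\mathbf x^\sigma),\qquad x^\sigma_v:=x_{(v,\sigma^v)}.$$

Now join any two copies of the same node by a new path of two edges, with values near $a$ and $-a$. The potential of such a path is minimal only when its ends agree. As in Lemma 3.2(2), the minimisers on a suitable open set are exactly the states in which all copies agree and every $\mathbf x^\sigma$ lies in $X(S)$. So the new graph realises $S$.

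It is connected. Otherwise we could translate a component that misses the ground, contradicting the compactness of the set of minimisers. Finally, the new map $X$ is an embedding because the terminals give a left inverse. Apply Lemma 2.1. ∎

### 3.2. Addition from a curved arc

**Proposition 3.5.** *If some function $\phi$ of one variable with $\phi''\not\equiv0$ is computable, then every rational linear map is computable on every bounded open set.*

*Proof.* By Lemma 3.3, choose $s_0\in\Gamma$ at which $\phi'(\phi'-1)\phi''\ne0$. The function $\psi(t)=-\phi(-t)$ is also computable. Take a $3\times3$ array of variables with $x_{00}=0$, and impose a constraint on each row and each column:

$$x_{i2}-x_{i0}=\phi(x_{i1}-x_{i0}),\qquad x_{2j}-x_{0j}=\psi(x_{1j}-x_{0j}),\qquad i,j\in\{0,1,2\}.$$

Write $x_{01}=s$, $x_{10}=t$ and $x_{11}=s+t+\epsilon$, and restrict $(s,t,\epsilon)$ to a small box around $(s_0,-s_0,0)$. Put

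$$P(\epsilon)=\phi(s+\epsilon)-\phi(s),\qquad R(\epsilon)=\psi(t+\epsilon)-\psi(t).$$

The first two rows and columns give

$$x_{02}=\phi(s),\quad x_{20}=\psi(t),\quad x_{12}=t+\phi(s+\epsilon),\quad x_{21}=s+\psi(t+\epsilon).$$

The last row and the last column then give

$$x_{22}-\phi(s)-\psi(t)=P(R(\epsilon))=R(P(\epsilon)).$$

The difference $P\circ R-R\circ P$ vanishes to second order at $\epsilon=0$, so it equals $\epsilon^2G(s,t,\epsilon)$ with $G$ analytic. At the centre of the box, $P'=R'=\phi'(s_0)$ and $P''=-R''=\phi''(s_0)$. Therefore

$$G=\tfrac12\left(P'R''+P''R'^2-R'P''-R''P'^2\right)=\phi'(\phi'-1)\phi''\neq0$$

there. So on a small box the constraints force $\epsilon=0$, and leave $s$ and $t$ free. After shifting by $\pm s_0\in\Gamma$, addition is computable on some square $(-\delta,\delta)^2$.

The constraints $x_{j+1}-x_{j-1}=(x_j-x_{j-1})+(x_j-x_{j-1})$, with $x_0=0$ and $x_1=x$, compute $x\mapsto kx$ on $(-\delta,\delta)$. Inverting gives $x\mapsto x/k$ on $(-k\delta,k\delta)$. Hence $x+y=k(x/k+y/k)$ is computable on any bounded open set. Negation is given by the constraint $x+y=0$, and rational linear maps are compositions of these operations. ∎

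### 3.3. One curved continuum is enough

**Theorem 3.6.** *Let $f$ be odd and analytic, with a well. Suppose that on some network the equilibria near a stable equilibrium form a connected analytic manifold that is not an open subset of an affine subspace. Then every closed stably parallelisable manifold is diffeomorphic to a stationary attractor of (#) on some unweighted network.*

This class contains all spheres and all closed orientable manifolds of dimension at most three.

*Proof.* Near the stable equilibrium, the equilibria are exactly the minimisers of $V$. They form a graph over some of the node coordinates, and one of the remaining coordinates is a non-affine function $g$ of these. Thus $g$ is computable.

The second derivative of $g$ is not identically zero in some direction $\mathbf e_i$ or $\mathbf e_i+\mathbf e_j$. A line in that direction through a point with coordinates in $\Gamma$ is cut out by constraints $x_l\in\{c\}$ and $x_j-x_i\in\{c\}$ with $c\in\Gamma$. Since $\Gamma$ is dense, restricting $g$ to a suitable such line gives a computable $\phi$ with $\phi''\not\equiv0$. So Proposition 3.5 applies.

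Take $s_0\in\Gamma$ with $\phi''(s_0)\ne0$, and rationals $c_k$ with $c_k/k^2\to1/\phi''(s_0)$. Then

$$c_k\left[\phi(s_0+x/k)+\phi(s_0-x/k)-2\phi(s_0)\right]\longrightarrow x^2$$

in $C^1$ on bounded sets, and the left side is computable. (Curved constraints are used in this way in [12].) Polynomials, and hence smooth maps, are therefore $C^1$ limits of computable maps on compact sets.

A closed stably parallelisable manifold $M$ embeds in some $\mathbb R^N$ with trivial normal bundle. It is then the regular zero set of a smooth map on a tubular neighbourhood. A computable map that is $C^1$ close to this one has a compact zero set near $M$, diffeomorphic to $M$. That set is realisable, and Proposition 3.4 finishes the proof. ∎

## 4. Applications to concrete couplings

For the couplings used in practice, the approximation above can be replaced by exact arithmetic.

**Theorem 4.1.** *Let $f\neq0$ be an odd trigonometric polynomial, or an odd polynomial with a well. Its coefficients may be arbitrary real numbers. Let $M\subset\mathbb R^N$ be nonempty, compact, and relatively open in the zero set of finitely many polynomials with rational coefficients. Then there are an unweighted connected simple network, and an analytic embedding of a neighbourhood of $M$ in its state space, that map $M$ onto a stationary attractor of (#). In the trigonometric case this remains true with phases taken modulo $2\pi$.*

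We prove the two cases in Sections 4.1 and 4.2, after recording the consequences.

**Corollary 4.2.** *Let $f$ be as in Theorem 4.1, with phases taken modulo $2\pi$ in the trigonometric case.*

1. *Every closed smooth manifold is diffeomorphic to a stationary attractor.*
2. *A connected space is homeomorphic to a stationary attractor on some network if and only if it is homeomorphic to a compact connected component of a real algebraic set.*

*Proof.* Every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set defined over $\mathbb Q$ [5]. This gives (1).

Every real algebraic set is homeomorphic to one defined over a real number field $\mathbb Q(\vartheta)$ [14]. Replace $\vartheta$ by a new variable and add its minimal polynomial to the equations. The set then becomes open and closed in one defined over $\mathbb Q$, so Theorem 4.1 applies to its compact components. Conversely, the equilibria of (#) form a real algebraic set, and a stationary attractor is compact and open in it. ∎

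**Remark 4.3.** For polynomials with $U(y)\to+\infty$, this is an all-or-nothing law. If there is no well, then $U$ is increasing on $(0,\infty)$. So $V$ increases strictly along rays, and consensus is the only stable state on every network. If there is a well, then everything in Corollary 4.2 occurs.

### 4.1. Phase oscillators

Write $U(y)=\sum_{k=0}^Da_k\cos ky$, with $D\ge1$ and $a_D\ne0$. By periodicity $U$ has a well. We use twisted rings as rigid rotors, an idea close to that of [15].

**Proposition 4.4.** *For integers $A_0,\dots,A_N$, the set of $(x_1,\dots,x_N)$ satisfying $\sum_{j=0}^NA_je^{\mathrm iDx_j}=0$, where $x_0=0$, is realisable if it is nonempty.*

*Proof.* Choose a multiple $q$ of $2D$ and an integer $0<s<q/2-1$ such that $U''$ is positive at $2\pi s/q$ and $2\pi(s+1)/q$. The nodes are the pairs $(j,l)$ with $0\le j\le N$ and $l\in\mathbb Z_q$. The nodes $(j,0)$ are the ground and the terminals. There are two types of edges.

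- *Ring edges* join $(j,l)$ to $(j,l+s)$ and to $(j,l+s+1)$, with weight $K$.
- *Cross edges* join $(i,l)$ to $(j,l+r)$, for $i<j$ with $A_iA_j\ne0$, with weight $|A_iA_j|$. Here $r$ runs over the $D$ residues for which $e^{2\pi\mathrm iDr/q}$ is the sign of $a_DA_iA_j$.

Let $\mathcal L$ be the affine space of states $x_{(j,l)}=x_j+2\pi l/q$, with $0\le l<q$. Summing over $r$ removes the harmonics $1,\dots,D-1$, so

$$V|_{\mathcal L}=\text{const}+\tfrac12\,qD|a_D|\,\Big|\sum_jA_je^{\mathrm iDx_j}\Big|^2 .$$

On $\mathcal L$, the derivative $\partial V/\partial x_{(j,l)}$ does not depend on $l$. Hence $\nabla V$ is orthogonal to every $\eta$ that has sum zero on each ring.

Each ring is connected, and $U''$ is bounded below by a positive constant on its edges in a tube around $\mathcal L$. In this tube the Hessian along such an $\eta$ is at least $(cK-C)|\eta|^2$, with $c>0$ and $C$ independent of $K$. For large $K$ we get $V(\mathbf x+\eta)\ge V(\mathbf x)+|\eta|^2$ for $\mathbf x\in\mathcal L$ and small $\eta$. The minimisers in the tube are therefore the required points of $\mathcal L$. ∎

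*Proof of Theorem 4.1 for trigonometric polynomials.* Take the coefficients $(1,1,1,2)$ in Proposition 4.4 and eliminate $x_3$ locally. With $\theta_j=Dx_j$, this realises small arcs of the curve

$$\cos\theta_1+\cos\theta_2+\cos(\theta_1-\theta_2)=\tfrac12 .$$

The left side has critical values $3$, $-1$ and $-\frac32$. It equals $3$ at the origin and $-1$ on the boundary of $[-\pi,\pi]^2$. So the level set contains a regular closed curve, which has a point of nonzero curvature. Hence Proposition 3.5 applies.

Scale $M$ into $(-2,2)^N$ by a rational factor, and write its coordinates as $2\cos Dx_j$ with $x_j\in(0,\pi/D)$. After clearing denominators, each defining equation becomes a finite sum

$$\sum_{\lambda\in\mathbb Z^N}A_\lambda e^{\mathrm iD\langle\lambda,x\rangle}=0,\qquad A_\lambda\in\mathbb Z .$$

Introduce the variables $\langle\lambda,x\rangle$ by Proposition 3.5, and impose the equations by Proposition 4.4. Restricting to an open set that isolates $M$, we see that $M$ is realisable in the coordinates $x$. Now apply Proposition 3.4. The embedding stays injective modulo $2\pi$, because the terminals lie in $(0,\pi/D)$. ∎

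### 4.2. Polynomial couplings

The curves of [6] use all the roots of $f-\lambda$. These need not be real, and in higher degree several of them are destabilising. We therefore need a different source of continua.

**Proposition 4.5.** *If $f\ne0$ is an odd polynomial with a well, then for some $\rho>0$ an open arc of the circle $p_1^2+p_2^2=\rho^2$ containing $(\rho,0)$ is realisable.*

*Proof.* See Appendix A. ∎

*Proof of Theorem 4.1 for polynomials.* Replacing $U(y)$ by $U(\rho y)$ rescales all realisable sets, so we may assume $\rho=1$. The constraint $p_2=0$ shows that $1\in\Gamma$. By Proposition 3.5, all rational affine maps are then computable on bounded open sets.

Rational rotations are dense, so $s\mapsto\sqrt{1-s^2}$ is computable near each point of $(-1,1)$. Applying it twice, we compute

$$2\sqrt{1-\tfrac14(1-s^2)}=\sqrt{3+s^2}$$

near $s=\frac14$. The map $s\mapsto w=\sqrt{3+s^2}+s$ is locally invertible, sends $\frac14$ to $2$, and satisfies $3/w=\sqrt{3+s^2}-s$. Hence $w\mapsto1/w$ is computable near $2$, and by scaling also near $1$.

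We pass from inversion to multiplication as in [1, 8]. The identity

$$x^2=1-2\left(\frac1{1-x}+\frac1{1+x}\right)^{-1}$$

computes squares near $0$. Then $x^2=k^2(x/k)^2$ and $4xy=(x+y)^2-(x-y)^2$ compute all rational polynomials on bounded open sets. Setting the defining polynomials equal to $0$ on an open set that isolates $M$ shows that $M$ is realisable. Proposition 3.4 completes the proof. ∎

### 4.3. Generic couplings

Generic hyperbolicity is known for self-dependent cell networks in which each cell has its own vector field [7]. Gradient networks with a common coupling are studied in [11]. In (#), one function serves all edges, so edges with $y_e=\pm y_{e'}$ cannot be perturbed independently. The orthogonality of the cut and cycle spaces compensates for this.

**Theorem 4.6.** *Let $f_0$ be odd and $C^2$, and let $\mathcal G$ be connected with $m$ edges. For almost every odd polynomial $g$ of degree at most $4m+1$, all equilibria of (#) with $f=f_0+g$ are hyperbolic in $\langle\mathbf 1\rangle^\perp$. For $2\pi$-periodic $f_0$, the same holds with odd trigonometric polynomials of degree at most $2m+2$.*

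*Consequently, a residual set of odd functions, and of odd periodic functions, has only hyperbolic equilibria on every connected network. The topology is that of $C^2$ or $C^\infty$ convergence on compact sets.*

*Proof.* Let $t_1,\dots,t_k$ be the distinct nonzero values among the $|y_e|$. Then $\mathbf y=S\mathbf t$, where the columns of $S$ are nonzero vectors with entries in $\{0,\pm1\}$ and disjoint supports. Moreover $f(\mathbf y)=Sf(\mathbf t)$. There are finitely many such matrices, so fix one and let

$$\mathcal T=\{\mathbf t:S\mathbf t\in\operatorname{im}d^\top\},\qquad\mathcal U=\{\mathbf u:S\mathbf u\in\ker d\}.$$

Since $S$ is injective and $\operatorname{im}d^\top\perp\ker d$, we have $\dim\mathcal T\le k-\dim\mathcal U$.

The determinant of $J$ on $\langle\mathbf 1\rangle^\perp$ is a polynomial in $f'(t_1),\dots,f'(t_k),f'(0)$. It is not the zero polynomial, because $J$ is the Laplacian of $\mathcal G$ when all these values equal $1$. At a non-hyperbolic equilibrium this determinant vanishes and $f(\mathbf t)\in\mathcal U$. So the vector

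$$\big(f(\mathbf t),f'(\mathbf t),f'(0)\big)\in\mathbb R^{2k+1}$$

lies in an algebraic set of codimension at least $k-\dim\mathcal U+1>\dim\mathcal T$.

Let $\mathbf t$ range over the points of $\mathcal T$ with distinct positive entries. Write $g(y)=y\,h(y^2)$ with $\deg h\le2m$. By Hermite interpolation, the map from $(\mathbf t,g)$ to the vector above is a $C^1$ submersion. The bad pairs $(\mathbf t,g)$ therefore lie in finitely many $C^1$ manifolds of dimension smaller than that of the space of $g$. Their projection to that space has measure zero.

In the periodic case, write $\mathbf y=S\mathbf t+\mathbf b$, with distinct $t_c\in(0,\pi)$ and $\mathbf b\in\pi\mathbb Z^m$ such that $b_e\in2\pi\mathbb Z$ on the nonzero rows of $S$. There are countably many pairs $(S,\mathbf b)$. The admissible $\mathbf t$ lie in a translate of $\mathcal T$. Add $f'(\pi)$ to the vector, use $g(y)=\sin y\;h(\cos y)$ with $\deg h\le 2m+1$, and argue as before.

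Finally, for a given network and closed ball, the functions with only hyperbolic equilibria in that ball form an open set, which is dense by the above. Intersect over all networks and all integer radii. ∎

## 5. Conclusion

For trigonometric polynomials and polynomials with a well, the only restriction on the topology of a connected stationary attractor is that it be a compact component of an algebraic set. Any finer description must therefore restrict the network, as the trees of motifs in [6] do. For a generic coupling the situation is the opposite. Equilibria are isolated, and the Jacobian, which the effective resistance criteria examine, decides the stability of all of them.

Our networks are large and may have other attractors. The array in Proposition 3.5 is degenerate, so we do not claim normal hyperbolicity. It would be interesting to know whether that can be achieved, and how many nodes a given manifold requires.

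## Appendix A. Proof of Proposition 4.5

We build a finite crystal whose affine states are in equilibrium exactly at the critical points of a function $W$ of three variables. We then make $W$ rotationally symmetric, and finally prove stability. Averaging along bonds to cancel spurious forces is familiar from atomistic modelling [17]. Here box splines [3] make the cancellation exact up to the boundary.

### A.1. A crystal with exact affine equilibria

Let $\mathcal B\subset\mathbb Z^3\setminus\{0\}$ be a finite set of *bonds* with weights $\nu_z>0$, and let $L\ge3$. Consider the random vector $\sum t_zz$, where $z$ runs over $\mathcal B$ and over $L$ additional copies of each standard basis vector. The $t_z$ are independent and uniform on $[0,1]$. Let $B$ be its density, and let $B_z$ be the density when the bond $z$ is omitted. We need three elementary properties.

- $B$ is $C^1$, and is positive exactly on the convex open set $Z=Z'+(0,L)^3$, where $Z'=\sum_{z\in\mathcal B}[0,z]$.
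- $B_z(u)>0$ exactly when $u,u+z\in Z$. The values of $B_z$ on $\mathbb Z^3$ sum to $1$. They are rational, being volumes of rational polytopes.
- $\langle\nabla B(u),z\rangle=B_z(u)-B_z(u-z)$, because $B(u)=\int_0^1B_z(u-tz)\,dt$.

Take the nodes $\Lambda=Z\cap\mathbb Z^3$, and join $u$ to $u+z$ with weight $\nu_zB_z(u)$. We allow real $\nu_z$ until the last step. At an affine state $X_u=\langle u,x\rangle$ with $x\in\mathbb R^3$, the potential is

$$W(x)=\sum_{z\in\mathcal B}\nu_zU(\langle z,x\rangle),$$

and

$$\frac{\partial V}{\partial X_u}=\sum_z\nu_zU'(\langle z,x\rangle)\big(B_z(u-z)-B_z(u)\big)=-\langle\nabla B(u),\nabla W(x)\rangle. \tag{A.1}$$

So every critical point of $W$ gives an equilibrium of the network.

### A.2. Choice of the bonds

We first find a finite set $\mathcal D\subset\mathbb Z^2\setminus\{0\}$ containing $(1,0)$, $(0,1)$ and $(1,1)$, and rational weights $\omega_\zeta>0$, such that for $j\le\deg U$,

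$$\sum_{\zeta\in\mathcal D}\omega_\zeta\langle\zeta,p\rangle^j=\begin{cases}\mu_j|p|^j&j\text{ even},\\0&j\text{ odd},\end{cases} \tag{A.2}$$

with $\mu_j>0$. This is a form of Hilbert's identity.

Identify $\mathbb R^2$ with $\mathbb C$. Let $\Phi(\zeta)$ list the real and imaginary parts of $\zeta^i\bar\zeta^j$ for $i>j\ge0$ and $i+j\le\deg U$. No nontrivial combination of these is nonnegative on $\mathbb Z^2$, since its top homogeneous part would be nonnegative with mean zero on the circle. So $\Phi(\mathbb Z^2)$ generates the whole space as a convex cone. In particular, $-\Phi(1,0)-\Phi(0,1)-\Phi(1,1)$ is a nonnegative combination of its elements, with rational coefficients by Carathéodory's theorem. This gives $\sum\omega_\zeta\Phi(\zeta)=0$, which implies (A.2).

The even polynomial $U''$ is positive near $\pm a$, except possibly at these two points, and $\int_0^aU''=0$. So it has a negative local minimum, near which there is an interval where $U''<0<U''''$. Take a large integer $r$ and put $h_0=a/(r+\frac12)$. Then

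$$U'(rh_0)<0<U'((r+1)h_0),$$

and $U''>0$ at both points. Also, $r'h_0$ lies in that interval for some integer $r'$. Put $c_1=U''(rh_0)>0$ and $c_2=-U''(r'h_0)>0$. Choose an integer $k\ge2$ so large that, with $\alpha_0=k^2c_2/c_1$,

$$\kappa:=\alpha_0U''''(rh_0)+k^4U''''(r'h_0)>0 .$$

Set $L=2r+k+3$, and use the following bonds in $\mathbb Z\times\mathbb Z^2$:

- *axial* bonds $(r,0)$ and $(r+1,0)$, with weights $K$ and $K'$;
- *short* bonds $(r,\zeta)$ for $\zeta\in\mathcal D$, with weights $\alpha\omega_\zeta$;
- *long* bonds $(r',k\zeta)$ for $\zeta\in\mathcal D$, with weights $\omega_\zeta$.

Write $x=(h,p)$ and $\rho=|p|$. By (A.2),

$$W=KU(rh)+K'U((r+1)h)+\sum_{j\text{ even}}\frac{\mu_j\rho^j}{j!}\left(\alpha U^{(j)}(rh)+k^jU^{(j)}(r'h)\right).$$

This depends only on $h$ and $\rho$, for all values of $K$, $K'$ and $\alpha$.

Given a small $\rho>0$, the equation $W_\rho(h_0,\rho)=0$ has a solution $\alpha=\alpha_0+O(\rho^2)$. Given also a large $K$, the equation $W_h(h_0,\rho)=0$ has a solution $K'>0$ comparable to $K$. With these choices, uniformly in $K$,

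$$W_{\rho\rho}=\tfrac13\mu_4\kappa\rho^2+O(\rho^4),\qquad W_{h\rho}=O(\rho). \tag{A.3}$$

### A.3. Stability

At the equilibrium given by $x=(h_0,\rho,0)$, the Hessian of $V$ is the quadratic form

$$H(\xi)=\sum_z\nu_zU''(\langle z,x\rangle)\sum_uB_z(u)(\xi_{u+z}-\xi_u)^2 .$$

Let $A(\xi)$ be the sum of $B_z(u)(\xi_{u+z}-\xi_u)^2$ over all $u$ and the two axial bonds. The axial part of $H$ is at least $cKA$. The remaining part does not depend on $K$, and tends to a form $H_0$ as $\rho\to0$. Here and below, $c$ and $C$ are positive constants independent of $K$ and $\rho$. Define $\xi^j$ by $\xi^j_u=u_j$.

**Claim.** *On $\ker A$, the form $H_0$ is positive semi-definite with null space $\langle\mathbf 1,\xi^2,\xi^3\rangle$.*

Each nonempty line of $\Lambda$ in the first direction consists of at least $L-1\ge 2r+1$ consecutive points. Steps of length $r$ and $r+1$ connect such a line. So $\xi\in\ker A$ means that $\xi_u=\gamma(u_2,u_3)$, for a function $\gamma$ on the integer points of the projection $\bar Z$ of $Z$.

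Summing $B_z$ over $u_1\in\mathbb Z$ gives the density $\bar B_z$ of the projected random vector. Put $g_\zeta=\bar B_{(r',k\zeta)}$. A uniform point of $[0,k\zeta]$ is a uniform point of $[0,\zeta]$ plus an independent uniform element of $\{0,\zeta,\dots,(k-1)\zeta\}$. Hence

$$\bar B_{(r,\zeta)}(v)=\frac1k\sum_{j=0}^{k-1}g_\zeta(v-j\zeta).$$

Let $\delta_j=\gamma(v+(j+1)\zeta)-\gamma(v+j\zeta)$. Using $\alpha_0c_1=k^2c_2$, we obtain

$$H_0(\xi)=c_2\sum_{\zeta\in\mathcal D}\omega_\zeta\sum_{v\in\mathbb Z^2}g_\zeta(v)\Big[k\sum_{j=0}^{k-1}\delta_j^2-\Big(\sum_{j=0}^{k-1}\delta_j\Big)^2\Big]\ge0 .$$

Equality holds exactly when $\gamma$ is affine along every progression $v,v+\zeta,\dots,v+k\zeta$ in $\bar Z$.

Now $\bar Z$ is the union of the squares $w+(0,L)^2$, where $w$ runs over the projection of $Z'$. On the integer points of one square, the directions $(1,0)$ and $(0,1)$ force $\gamma$ to be affine in each variable separately. The direction $(1,1)$ then removes the mixed term. Nearby squares share at least a $2\times2$ block of integer points, and the set of $w$ is connected. So $\gamma$ is affine, which proves the claim.

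Fix a complement $\mathcal C$ of $\langle\mathbf 1,\xi^2,\xi^3\rangle$. By the claim, $K_0A+H_0$ is positive definite on $\mathcal C$ for some $K_0$. Thus, for large $K$ and small $\rho$,

$$H(\eta)\ge c|\eta|^2+cKA(\eta),\qquad\eta\in\mathcal C .$$

Differentiating (A.1) with respect to $x_j$ gives

$$H(\xi^j,\eta)=\sum_{i=1}^3\partial_i\partial_jW\;\ell_i(\eta),\qquad\ell_i(\eta)=-\sum_u\partial_iB(u)\,\eta_u .$$

By rotational symmetry and $W_\rho=0$, we have $\partial_i\partial_3W=0$ for all $i$. So $\xi^3$, like $\mathbf 1$, lies in the kernel of $H$.

For the axial bond $z=(r,0)$ we have $r\ell_1(\eta)=\sum_uB_z(u)(\eta_{u+z}-\eta_u)$. Hence $\ell_1(\eta)^2\le A(\eta)$ by the Cauchy–Schwarz inequality. Since $H(\xi^2)=W_{\rho\rho}$, the estimates (A.3) yield, for $\eta\in\mathcal C$,

$$H(t\xi^2+\eta)\ge c\rho^2t^2-C\rho|t|A(\eta)^{1/2}-C\rho^2|t||\eta|+c|\eta|^2+cKA(\eta).$$

Take $K$ large and $\rho$ small. The first negative term is then absorbed by $c\rho^2t^2+cKA(\eta)$, and the second by $c\rho^2t^2+c|\eta|^2$, leaving a positive definite form in $(t,\eta)$. Therefore $H$ is positive semi-definite with kernel exactly $\langle\mathbf 1,\xi^3\rangle$.

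In particular, $(h_0,\rho)$ is a nondegenerate critical point of $W$ as a function of $(h,\rho)$. Move $K$, $K'$ and $\alpha$ to nearby rational values. By the implicit function theorem, the critical point persists at some nearby $(h',\rho')$. By (A.1), all states $X_u=\langle u,(h',p)\rangle$ with $|p|=\rho'$ are equilibria of the resulting weighted network.

For $p$ near $(\rho',0)$, the kernel of the Hessian contains $\mathbf 1$ and the tangent to this circle. Its other eigenvalues are positive by continuity. So, modulo translation, $V$ is constant on an arc of the circle and strictly larger at all other nearby states.

Choose a ground $u\in\Lambda$ such that $u+\mathbf e_2$ and $u+\mathbf e_3$ belong to $\Lambda$, and take these two nodes as terminals. Their states relative to the ground are $p_1$ and $p_2$, so the arc is realisable. ∎
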